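\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}

\begin{document}

\title{\textbf{Vanishing Throughput of Multistage Networks with Finite Buffers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze multistage networks of $k\times k$ switches with FIFO buffers of
size $q$, backpressure and uniform traffic. The classical decoupling
approximations predict a throughput per port that stays positive as the
network grows. We prove that with $n$ stages the throughput is at most
$Cq/\min(n,\ln k)^{1/7}$, for every wiring and every injection policy, under
random, round-robin, fixed-priority or least-recently-served arbitration. Deep
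networks of large switches are therefore transient at arbitrarily small
arrival rates. The proof counts chains of blocked packets by a change of
measure.
\end{abstract}
\noindent
MSC: 60K25, 60K35, 68M10, 68M20, 90B15.

\section{Introduction}

This paper is about packet networks built from several stages of switches.
Packets come in through $N$ entry links, cross $n$ stages of $k\times k$
switches, and leave through $N$ exit links. Each link carries a FIFO buffer
with $q$ places. The traffic is uniform: at each switch a packet needs one of
the $k$ outputs, chosen uniformly and independently of everything else. The
main example is the $k$-ary butterfly, also called a delta or banyan network.
There $N=k^{n}$, and the output needed at a stage is a digit of the
destination.

What makes these networks hard to analyze is backpressure. No packet is
dropped. If the buffer that a packet needs is full, the packet stays at the
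head of its own buffer, keeps asking for the same link, and holds up the
packets behind it. When several packets ask for the same link, an arbiter
attached to that link decides which goes first. The \emph{throughput} is the
long-run number of packets delivered per exit and per time step.

This is the basic design of interconnection networks for parallel machines and
of lossless switch fabrics. The question whether it scales goes back to Dias
and Jump \cite{DJ}: is the throughput bounded below by a positive constant
that depends only on $q$? The approximate analyses of \cite{DJ,J,YLL} suggest
that it is. Constant throughput with constant buffers has been proved on the
binary butterfly for specially designed protocols \cite{BFU}. For the plain
protocol above, the only upper bounds we know of are constants, such as the
value $2-\sqrt2$ for a single large input-buffered switch \cite{KHM}.

Our analysis covers the following variants of the model at once.

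\begin{enumerate}
\item Wiring: the butterfly, or any other pattern of connections between
consecutive stages.

\item Switches: input-buffered or output-buffered. A place vacated in a buffer
may become available at once or at the next step.

\item Arbitration: uniformly random, round-robin, fixed priority, least
recently served, and more generally every \emph{ranking arbiter} in the sense
of Subsection \ref{ss:arb}.

\item Sources: saturated sources, queues fed by exogenous arrivals, or any
admission control, even a centralized one that observes the whole history of
the network. The control may not read the unused part of a packet's route.
\end{enumerate}

For all of them we answer the question in the negative. The throughput is
almost surely at most
\[
\frac{C\,q}{\min(n,\ln k)^{1/7}},
\]
where $C$ is an absolute constant (Theorem \ref{T:main}). So it tends to zero
along every sequence of networks with a fixed buffer size in which both the
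number of stages and the size of the switches grow, however slowly. For every
arrival rate $\lambda>0$ and every $q$, the open network is transient once $n$
and $k$ are large enough (Theorem \ref{T:trans}).

Informally, the approximations fail because they miss rare jams that amplify
themselves. A coincidence of probability $y^{-O(y)}$ can hold a packet for $y$
steps. Its buffer fills up, and requests for that buffer accumulate. An early
request may be ranked below many later ones. It is then held longer than the
packet that blocked it, by an amount proportional to $y$. This can repeat
across order $y$ stages while the first packet is still held, and the result
is a wait of order $y^{2}$. So long a wait has time to block a number of
packets that outweighs the rarity of the coincidence.

Two cases are not settled here. For a fixed $k$ our bound does not tend to
zero with $n$, so the limiting throughput of the binary butterfly remains
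unknown. Arbiters that serve requests in their order of arrival are not
ranking arbiters. We return to both points in Section \ref{s:concl}.

\section{Multistage networks}

We first define the dynamics and the class of arbiters. We then state a
deterministic bound on the spread of a perturbation.

\subsection{Dynamics}

Fix integers $k\ge2$, $n\ge1$, $q\ge s\ge1$, and a multiple $N$ of $k$. There
are $N$ \emph{links} at each \emph{height} $0,1,\dots,n$. The links of height
$n$ are the entries and those of height $0$ are the exits. For each $h<n$, the
links of heights $h+1$ and $h$ are partitioned in an arbitrary way into $N/k$
\emph{switches}. A switch has $k$ inputs, of height $h+1$, and $k$ outputs, of
height $h$. Every link carries a FIFO buffer with $q$ places, and is declared
once and for all to be \emph{fast} or \emph{slow}.

For each link $b$ of positive height and each step $t=1,2,\dots$, let
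$\xi(b,t)$ be a uniformly chosen output of the switch of which $b$ is an
input. These variables are independent. Step $t$ has three phases.

\emph{Requests.} Each link $b$ of positive height that has a head packet with
no pending request issues a request for the link $\xi(b,t)$. We identify this
request with the pair $(b,t)$. It stays pending until the packet is admitted.

\emph{Admissions.} The head packet of each nonempty exit leaves the network.
Then the links of heights $0,1,\dots,n-1$, in this order, admit packets that
have requested them. A link admits packets one at a time, for as long as a
request for it is pending, it has an available place, and it has admitted
fewer than $s$ packets in this step. An admitted packet moves to the tail of
the link's buffer. The available places are those that were free at the
beginning of the step and, for a fast link, also the place vacated during the
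step, if any.

\emph{Injection.} An injection policy puts new packets into free places of the
entries. It may depend on the whole history up to this moment and on its own
independent source of randomness.

The value $s=1$ gives input-buffered switches and $s=q$ gives output-buffered
ones. An exit that accepts one packet at every step is a fast exit with $s=1$.
In the butterfly, the digits of a uniform destination are independent and
uniform, so drawing each digit when it is needed does not change the law of
the process.

We write $Z(T)$ for the number of packets that leave the network in steps
$1,\dots,T$. The initial state is arbitrary.

\subsection{Arbiters}\label{ss:arb}

Let $b$ be an output of a switch. A \emph{ranking arbiter} at $b$ has an
internal state, which determines a ranking (a linear order) of the $k$ inputs
of the switch. At each admission, $b$ takes the highest-ranked input whose
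request for $b$ is pending. We require two properties.

\begin{enumerate}
\item[(A1)] The state changes only when $b$ admits a packet. The new state is
a function of the old one, of the set of inputs requesting $b$, and of an
independent random variable. This variable is indexed by the link, the step,
and the number of the admission within the step.

\item[(A2)] An admission does not change the relative rank of two inputs whose
requests for $b$ remain pending.
\end{enumerate}

It follows that if two requests for $b$ are pending at the same moment, the
one ranked higher at that moment is admitted first. Different links may have
different arbiters.

\begin{lemma}\label{L:arb}
Fixed-priority, round-robin and least-recently-served arbiters are ranking
arbiters. Uniformly random arbitration gives the same law of the packet
process as a suitable ranking arbiter.
\end{lemma}

The proof is in the Appendix. From now on all arbiters are ranking arbiters.

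\subsection{Perturbations}

Let $\omega$ be the collection of the variables $\xi(b,t)$ and of the random
variables used by the arbiters and by the policy. Together with the initial
state it determines the evolution of the network, which we call the \emph{run}
of $\omega$.

The \emph{local state} of a link consists of the number of packets in its
buffer, the link requested by its head packet (if a request is pending), the
state of its arbiter, and the set of links whose requests for it are pending.
Given two runs, a link is \emph{damaged at step $t$} if its local states in
the two runs differ at the beginning of that step.

\begin{lemma}\label{L:dam}
Let $H\ge16q$, $1\le x\le H$ and $n\ge2H$. Suppose that $\omega'$ differs from
$\omega$ only in variables $\xi(b,t)$ with $t\ge t_0$, and in at most $x$ of
them per step. Then at each step $t\in[t_0,t_0+H]$, at most
$\Delta=H^{2H+1}$ links of height at most $H$ are damaged.
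\end{lemma}

The point is that $\Delta$ does not depend on $k$. This lemma too is proved in
the Appendix.

\section{The throughput bound}

This section proves a bound over a finite time horizon, from which our other
results follow.

\begin{theorem}\label{T:fin}
There is an absolute constant $C_0$ with the following property. Let
$0<\varepsilon<1$ and put
\[
a=\lceil25/\varepsilon\rceil,\qquad \Lambda=1000\,(q+\lceil\ln a\rceil),\qquad
H=C_0\Lambda^{5}a^{6}.
\]
If $n\ge2H$, $k\ge H^{3H}$ and $T\ge H$, then
\[
\E Z(T)<\varepsilon NT
\]
for every wiring, every injection policy and every initial state.
\end{theorem}

The proof has three parts. First, in the run of $\omega$ we choose a random
sequence of requests, one at each height, which we call the \emph{spine}. If
the throughput is at least $\varepsilon$, the spine is likely to climb quickly
and to pass through active switches. Second, we alter a bounded number of the
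variables $\xi$, so that each request of the spine waits behind the preceding
one. By Lemma \ref{L:dam}, the switches stay active in the modified run.
Third, a change of measure shows that such chains of waiting packets would be
more numerous than the requests at which they end, which is impossible.

The use of a spine to compute a first moment is borrowed from the theory of
branching processes \cite{LPP}.

\subsection{Parameters}

Put $\theta=1/a$ and define the integers
\begin{gather*}
D=9\Lambda a,\qquad G=4\Lambda D^{2},\qquad y=36a^{3}G,\qquad x=3y,\\
\ell=\frac{y}{2D},\qquad L=\Lambda y,\qquad H=2LD.
\end{gather*}
This is the $H$ of Theorem \ref{T:fin}, with $C_0=209952$. The spine will
climb $L$ stages, taking at most $D$ steps per stage on average. Its first
request will be held by $x$ competitors. At least half of its first $\ell$
stages will each prolong the wait by $G$ steps.

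We shall use the relations
\begin{equation}\label{e:par}
\ell D=\frac y2,\qquad \frac{\ell G}{2}=LD,\qquad 2D\le\theta y,\qquad
La\le e^{\Lambda/16}.
\end{equation}
The last one holds because $La=11664\,\Lambda^{4}a^{6}$,
$a\le e^{\Lambda/1000}$ and $\Lambda\ge1000$. Note also that $H$ is at least
each of $16q$, $xa$, $2L$, $(q+1)a$ and $9a^{2}$.

\subsection{The spine}

We call the run of $\omega$ the \emph{original run}. Unless stated otherwise,
requests are those of this run.

Let $\sigma$ be a switch whose outputs have positive height. Number the
requests issued by its inputs $1,2,\dots$ in order of time, breaking ties by a
fixed order of the links. Number the requests issued by its outputs in the
same way. Let $I_\sigma(t)$ and $O_\sigma(t)$ be the numbers of input and
output requests issued in steps $1,\dots,t$. Let $\tau_\sigma(i)\le\infty$ be
the step of the $i$-th input request.

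A packet that has issued its request at an input of $\sigma$, but not yet at
an output, is either at the head of an input or in the buffer of an output.
The number of such packets thus always lies between $0$ and $(q+1)k$. Hence
\begin{equation}\label{e:cons}
|I_\sigma(t)-O_\sigma(t)|\le(q+1)k.
\end{equation}

We now construct the spine $z_j=(b_j,t_j)$, $0\le j\le L$, where $b_j$ has
height $j+1$. Choose $z_0$ uniformly among the $NT$ pairs consisting of a link
of height $1$ and a step in $[1,T]$. Choose $U_0,\dots,U_{L-1}$ uniformly in
$\{1,\dots,\Lambda k\}$. These choices are independent of each other and of
$\omega$. We say that $z_0$ is \emph{defined} if it is a request.

Suppose that $z_j$ is defined and $j<L$. Let $\sigma_j$ be the switch with
output $b_j$, and let $i_j$ be the number of $z_j$ among the output requests
of $\sigma_j$. The input requests of $\sigma_j$ with numbers in
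\[
(i_j+\Lambda k,\ i_j+2\Lambda k]
\]
are the \emph{candidates}. Let $z_{j+1}$ be the candidate with number
$i_j+\Lambda k+U_j$, provided that it exists and is issued no later than step
$t_0+H$. Otherwise $z_{j+1}$ and all later terms are undefined.

Let $r_j=\tau_{\sigma_j}(i_j+\Lambda k+1)$ be the step of the first candidate.
The input requests of $\sigma_j$ with numbers in
\[
(i_j+\Lambda k/4,\ i_j+3\Lambda k/4]
\]
are the \emph{filling requests}. In one step a switch has at most $k$ input
requests and at most $k$ output requests. So (\ref{e:cons}) gives
$I_{\sigma_j}(t_j)\le i_j+(q+2)k$. Since $\Lambda/4\ge q+2$, we conclude that
whenever $r_j<\infty$,
\begin{equation}\label{e:fill}
\text{all filling requests are issued at steps in }(t_j,\,r_j-q].
\end{equation}
In particular the steps $t_j$ increase strictly.

If $z_j$ is defined and $j<L$, put
\[
d_j=\min\{H,\ \tau_{\sigma_j}(i_j+2\Lambda k)-t_j\}.
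\]
Put $d_j=0$ if $z_j$ is undefined.

\begin{lemma}\label{L:time}
For every $j\le L$ and every request $z$,
\begin{equation}\label{e:marg}
\Pro(z_j=z\mid\omega)\le\frac1{NT}.
\end{equation}
For every $j<L$ we have $\E d_j\le\theta D$.
\end{lemma}

\begin{proof}
The bound (\ref{e:marg}) is clear for $j=0$. An input request of a switch is a
candidate for at most $\Lambda k$ output requests, and each of them selects it
with probability at most $1/(\Lambda k)$. So (\ref{e:marg}) follows by
induction.

For the second claim we use the counting argument behind Little's formula. Fix
a switch $\sigma$ and a step $v$. Suppose that the $i$-th output request has
been issued by step $v$, while $\tau_\sigma(i+2\Lambda k)>v$. Then
\[
I_\sigma(v)-2\Lambda k<i\le O_\sigma(v).
\]
By (\ref{e:cons}), this holds for at most $3\Lambda k$ values of $i$. Now sum
over $v\le T+2H\le3T$ and over the $N/k$ switches with outputs of height
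$j+1$. We find that the values of $d_j$ corresponding to all requests of
height $j+1$ issued by step $T+H$ add up to at most $9\Lambda NT$. By
(\ref{e:marg}), $\E d_j\le9\Lambda=\theta D$.
\end{proof}

Call the spine \emph{quick} if
\begin{equation}\label{e:quick}
\sum_{j<\ell}d_j\le\ell D\qquad\text{and}\qquad\sum_{j<L}d_j\le LD.
\end{equation}
By Markov's inequality this fails with probability at most $2\theta$. Suppose
that $z_0$ is defined and the spine is quick. As $LD<H$, induction on $j$
shows that all $\Lambda k$ candidates exist at every stage, that all $z_j$ are
defined, and that
\begin{equation}\label{e:climb}
t_{j+1}\le t_0+d_0+\dots+d_j,\qquad j<L.
\end{equation}

\subsection{The modified run}

Suppose that $z_0$ is defined, and let $c=\xi(z_0)$ be the exit that it
requests. An input of the switch with output $c$ is \emph{eligible} if it
issues a request at step $t_0$ and outranks $b_0$ at $c$ at the beginning of
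that step. If there are at least $\theta k$ eligible inputs, let $S$ be a
uniformly chosen set of $x$ of them. To be specific, we take the first $x$ in
an independent random ordering of the $k$ ports. In all other cases let
$S=\varnothing$.

We say that the start is \emph{good} if $z_0$ is defined, at least $\theta k$
inputs are eligible, and at most $x$ requests of step $t_0$ other than $z_0$
ask for $c$.

\begin{lemma}\label{L:start}
If $\E Z(T)\ge\varepsilon NT$, the start is good with probability at least
$\varepsilon-4\theta$.
\end{lemma}

\begin{proof}
All but at most $(q+1)N$ of the packets that leave by step $T$ issue a request
at height $1$ in steps $1,\dots,T$. So $z_0$ is defined with probability at
least $\varepsilon-(q+1)/T\ge\varepsilon-\theta$.

Fix a switch with outputs of height $0$ and a step, and condition on the past.
This fixes the set of inputs that issue requests, and all the rankings. For
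each output, at most $\theta k+1\le2\theta k$ of these inputs are outranked
there by fewer than $\theta k$ of the others. Each of them requests that
output with probability $1/k$. So the expected number of requests with too few
eligible inputs is at most $2\theta k$ per switch and per step. Hence $z_0$ is
such a request with probability at most $2\theta$.

Finally, given the past and $c$, the expected number of other requests of step
$t_0$ for $c$ is less than $1$. The number exceeds $x$ with probability at
most $1/x\le\theta$.
\end{proof}

Let $\omega^{*}$ be obtained from $\omega$ by the substitutions
\begin{equation}\label{e:subst}
\xi(u,t_0):=c\quad(u\in S),\qquad
\xi(z_{j+1}):=b_j\quad(\text{whenever }z_{j+1}\text{ is defined}).
\end{equation}
We call its run the \emph{modified run}. The symbol $\xi$ continues to denote
the original values. Damage refers to the comparison of the modified run with
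the original one, and Lemma \ref{L:dam} applies to it.

Let $\omega^{(j)}$ be obtained by making the substitutions for $S$ and
$z_1,\dots,z_j$ only. It does not depend on $U_j$. Its run agrees with the
modified run up to the beginning of step $t_{j+1}\ge r_j$, and for all time if
$z_{j+1}$ is undefined. When $r_j<\infty$, let $\pi_j$ be the ranking at $b_j$
at the beginning of step $r_j$ in the modified run. By the preceding remark,
$\pi_j$ does not depend on $U_j$.

\subsection{Competitors}

Call a request $(u,t)$ \emph{busy} if $u$ issues at least $\theta y$ further
requests in steps $t+1,\dots,t+y$. Suppose that $z_{j+1}$ is defined. We call
the index $j$ \emph{rich} if $d_j\le D$ and at least $\theta\Lambda k$ busy
candidates come from inputs that outrank $b_{j+1}$ in $\pi_j$. Otherwise we
call it \emph{poor}. If $z_{j+1}$ is undefined, $j$ is neither.

\begin{lemma}\label{L:rich}
With probability at least $1-12\theta$, fewer than $\ell/2$ of the indices
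$j<\ell$ are poor. If $j$ is rich, the inputs that outrank $b_{j+1}$ in
$\pi_j$ issue at least $2Gk$ requests at steps in $(t_{j+1},\,t_j+D+y]$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:time}, $\Pro(d_j>D)\le\theta$.

Among the requests of one link in a block of $y$ consecutive steps, only the
last $\theta y$ can fail to be busy. So up to step $T+H$ a link issues at most
$\theta(T+H+y)\le3\theta T$ requests that are not busy. By (\ref{e:marg}), the
probability that $z_{j+1}$ is defined and not busy is at most $3\theta$.

Now condition on $\omega,z_0,S,U_0,\dots,U_{j-1}$, and suppose that $z_j$ is
defined and $d_j\le D$. The $\Lambda k$ candidates and the ranking $\pi_j$ are
fixed. The candidates lie at steps in $(t_j,t_j+D]$, so each input has at most
$D$ of them. List the busy candidates by the rank of their inputs, highest
first. All but the first $\theta\Lambda k+D$ in this list have at least
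$\theta\Lambda k$ busy candidates from strictly higher-ranked inputs. The
probability that $U_j$ selects one of the exceptions is at most
$\theta+D/(\Lambda k)\le2\theta$.

Thus $j$ is poor with probability at most $6\theta$, and the first claim
follows from Markov's inequality.

If $j$ is rich, at least $\theta\Lambda k/D=k/(9a^{2})$ distinct inputs
outrank $b_{j+1}$ and have a busy candidate. Each of them issues at least
$\theta y$ requests at steps in $(t_j,t_j+D+y]$. At most $D\le\theta y/2$ of
these are issued by step $t_{j+1}$. The remaining ones number at least
\[
\frac{k}{9a^{2}}\cdot\frac{\theta y}{2}=2Gk
\]
in total.
\end{proof}

We next exclude four unlikely events. For $j<L$ with $z_j$ defined, an
\emph{accident at $j$} is any of the following.

\begin{enumerate}
\item[(a)] $z_{j+1}$ is defined and $b_{j+1}$ is damaged at step $t_{j+1}$.

\item[(b)] At some step $t\in(t_j,t_0+H]$, a damaged input $u$ of $\sigma_j$
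has $\xi(u,t)=b_j$.

\item[(c)] All $\Lambda k/2$ filling requests exist, and fewer than $q$ of
them ask for $b_j$.

\item[(d)] $z_{j+1}$ is defined, the inputs that outrank $b_{j+1}$ in $\pi_j$
issue at least $2Gk$ requests after step $t_{j+1}$, and fewer than $G$ of the
first $2Gk$ of these ask for $b_j$.
\end{enumerate}

\begin{lemma}\label{L:acc}
The probability of an accident at some $j<L$ is at most $3\theta$.
\end{lemma}

\begin{proof}
The inputs of $\sigma_j$ have height at most $L+1\le H$, so Lemma \ref{L:dam}
covers them.

In (a) we may measure damage with the run of $\omega^{(j)}$, which does not
depend on $U_j$. At most $\Delta H$ candidates issued by step $t_0+H$ come
from a link damaged at the step of issue. So (a) has probability at most
$\Delta H/(\Lambda k)$.

For the other events, let $\mathcal F_t$ be generated by $z_0$, all the $U_i$,
the ordering used to choose $S$, the randomness of the policy, and the
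variables of $\omega$ attached to steps up to $t$. The spine up to step $t$ is
$\mathcal F_t$-measurable, and so are the states of both runs at the beginning
of step $t+1$. The variables $\xi(\cdot,t+1)$ are independent of
$\mathcal F_t$. A union bound over at most $H$ steps and $\Delta$ links
therefore shows that (b) has probability at most $\Delta H/k$.

In (c) and (d), whether a pair $(u,t)$ is one of the requests under
consideration is decided by $\mathcal F_{t-1}$, and so is the link $b_j$. Hence
the successive requests ask for $b_j$ independently, each with probability
$1/k$. If there are too few requests, we may complete the sequence with
independent trials. A binomial variable of mean $\mu$ is below $\mu/2$ with
probability at most $e^{-\mu/8}$. Since $q\le\Lambda/4$, the events (c) and
(d) have probabilities at most $e^{-\Lambda/16}$ and
$e^{-G/4}\le e^{-\Lambda/16}$.

By (\ref{e:par}) and $k\ge H^{3H}$, the total is at most
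\[
\frac{2L\Delta H}{k}+2Le^{-\Lambda/16}\le H^{3-H}+2\theta\le3\theta,
\]
as claimed.
\end{proof}

\subsection{Chains of blocked packets}

Let $\mathcal S$ be the event that the start is good, the spine is quick,
fewer than $\ell/2$ of the indices $j<\ell$ are poor, and there is no
accident.

\begin{lemma}\label{L:chain}
On $\mathcal S$, each of $z_0,\dots,z_L$ is a request of the modified run. In
that run, for every $j<L$, the request $z_j$ is still pending when $z_{j+1}$
is issued.
\end{lemma}

\begin{proof}
Put $e_0=t_0+2y$. Put $e_{j+1}=e_j+G$ if $j<\ell$ and $j$ is rich, and
$e_{j+1}=e_j$ otherwise. We first check that
\begin{equation}\label{e:intime}
t_{j+1}<e_j,\qquad j<L.
\end{equation}
For $j<\ell$, (\ref{e:quick}) and (\ref{e:climb}) give
$t_{j+1}\le t_0+y/2$. For $j\ge\ell$ they give $t_{j+1}\le t_0+LD$. Since at
least $\ell/2$ indices below $\ell$ are rich, in this case
$e_j\ge e_0+\ell G/2=e_0+LD$. This proves (\ref{e:intime}).

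It now suffices to show, by induction on $j$, that in the modified run $z_j$
is a request and is not admitted before step $e_j$.

The two runs are in the same state at the beginning of step $t_0$. So in the
modified run $b_0$ and the $x$ members of $S$ all request $c$ at that step.
The members of $S$ outrank $b_0$ and are admitted first. In $v$ consecutive
steps the link $c$ admits at most $q+v$ packets. Hence $z_0$ is not admitted
before step $t_0+x-q\ge e_0$.

Assume the claim for some $j<L$. Since (b) does not occur, any original request
for $b_j$ at a step in $(t_j,t_0+H]$ comes from an undamaged link. It is
therefore also issued, and for $b_j$, in the modified run. By (\ref{e:fill})
and the absence of (c), the modified run thus has at least $q$ requests for
$b_j$ at steps in $(t_j,r_j-q]$.

No packet leaves $b_j$ in steps $t_j,\dots,e_j-1$, and $r_j<e_j$ by
(\ref{e:intime}). We claim that $b_j$ is full at the beginning of step $r_j$.
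If not, then throughout steps $r_j-q,\dots,r_j-1$ it has a free place, and at
least one of those $q$ requests is pending. It then admits a packet in each of
these $q$ steps, which is a contradiction.

So $b_j$ admits nothing in steps $r_j,\dots,e_j-1$. By (A1), its ranking is
still $\pi_j$ at the beginning of step $e_j$. Since (a) does not occur,
$z_{j+1}$ is issued in the modified run. It asks for $b_j$, at a step in
$[r_j,e_j)$, so it is not admitted before step $e_j$.

It remains to treat a rich $j<\ell$. We have
\[
t_j+D+y\le t_0+2y\le\min\{e_j,\,t_0+H\}.
\]
By Lemma \ref{L:rich} and the absence of (d) and (b), the modified run has at
least $G$ requests for $b_j$ at steps in $(t_{j+1},e_j]$, from inputs that
outrank $b_{j+1}$. All of them, and $z_{j+1}$, are pending when the admission
phase of step $e_j$ begins. So all of them are admitted before $z_{j+1}$. The
link $b_j$ is full at that moment and releases at most one packet per step.
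It therefore admits at most $G$ packets in steps $e_j,\dots,e_j+G-1$, and
$z_{j+1}$ is not admitted before step $e_j+G=e_{j+1}$.
\end{proof}

The last lemma makes no assumption on the throughput.

\begin{lemma}\label{L:count}
$\Pro(\mathcal S)<\theta$.
\end{lemma}

\begin{proof}
Let $\gamma$ range over the possible values of
$\Gamma=(z_0,\dots,z_L,S)$ in which all terms are defined and $|S|=x$. We use
the same letters for the components of a fixed $\gamma$.

Let $\omega^{\gamma}$ be the result of the substitutions (\ref{e:subst}) for
$\gamma$, with $c=\xi(z_0)$. Let $\Omega_\gamma$ be the event that these
substitutions change nothing. They concern $L+x$ distinct independent uniform
variables, none of which is $\xi(z_0)$. Hence $\Pro(\Omega_\gamma)=k^{-L-x}$,
and $\omega^{\gamma}$ has the law of $\omega$ conditioned on $\Omega_\gamma$.

Let $F_\gamma$ be the set of those $\omega$ whose run has the following
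properties:
\begin{itemize}
\item all $z_j$ and all $(u,t_0)$ with $u\in S$ are requests;
\item for each $j<L$, $z_j$ is pending when $z_{j+1}$ is issued;
\item at most $2x$ requests of step $t_0$ other than $z_0$ ask for $\xi(z_0)$.
\end{itemize}
On $\mathcal S\cap\{\Gamma=\gamma\}$ we have $\omega^{\gamma}\in F_\gamma$, by
Lemma \ref{L:chain} and because the start is good.

A set of at least $\theta k$ eligible inputs has at least $(\theta k/x)^{x}$
subsets of size $x$. So, by the construction of the spine,
\[
\Pro(\Gamma=\gamma\mid\omega)\le
w:=\frac1{NT}\,(\Lambda k)^{-L}\Big(\frac{xa}{k}\Big)^{x}.
\]
It follows that
\[
\Pro(\mathcal S)\le w\sum_\gamma\Pro(\omega^{\gamma}\in F_\gamma)
=w\,k^{L+x}\;\E\,\#\{\gamma:\ \omega\in\Omega_\gamma\cap F_\gamma\}.
\]

Fix $\omega$, and suppose that $\omega\in\Omega_\gamma\cap F_\gamma$. Then
$z_{j+1}$ determines $z_j$: it is the request of the link $\xi(z_{j+1})$ that
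is pending when $z_{j+1}$ is issued. So $z_L$ determines the whole spine.
There are at most $N(T+H)\le2NT$ choices of $z_L$, and then at most
$\binom{2x}{x}\le4^{x}$ choices of $S$. Therefore
\[
\Pro(\mathcal S)\le2\,(4xa)^{x}\Lambda^{-L}
=2\Big(\frac{(12ya)^{3}}{\Lambda^{\Lambda}}\Big)^{y}.
\]
By (\ref{e:par}), $12ya\le La\le e^{\Lambda/16}$. So the right-hand side is at
most $2^{1-y}<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fin}]
Suppose that $\E Z(T)\ge\varepsilon NT$. By Lemma \ref{L:start}, the bound
following (\ref{e:quick}), and Lemmas \ref{L:rich} and \ref{L:acc},
\[
\Pro(\mathcal S)\ge\varepsilon-4\theta-2\theta-12\theta-3\theta
=\varepsilon-21\theta\ge4\theta.
\]
This contradicts Lemma \ref{L:count}.
\end{proof}

\section{Long-run behavior}

Theorem \ref{T:fin} holds for every initial state, so it can be applied to
successive time intervals. This gives almost sure statements.

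\subsection{Throughput}

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that, for every multistage network with
ranking arbiters, every injection policy and every initial state,
\[
\limsup_{T\to\infty}\frac{Z(T)}{NT}\le\frac{C\,q}{\min(n,\ln k)^{1/7}}
\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Put $m=\min(n,\ln k)$ and $\varepsilon=Cqm^{-1/7}$. An exit delivers at most
one packet per step, so we may assume that $\varepsilon<1$. Take $a,\Lambda,H$
as in Theorem \ref{T:fin}. Both $\Lambda$ and $\ln H$ are at most a constant
times $q(1+\ln a)$, and $a\le26/\varepsilon$. So for absolute constants
$C_1,C_2$,
\[
3H\ln H\le C_1q^{6}a^{7}\le C_2(q/\varepsilon)^{7}=C_2C^{-7}m.
\]
Choose $C=C_2^{1/7}$. Then $n\ge2H$ and $k\ge H^{3H}$.

Let $Y_i=Z(iH)-Z((i-1)H)$. Given the history up to step $(i-1)H$ and the
randomness of the policy, the future is a run from some initial state under
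some injection policy. By Theorem \ref{T:fin}, the conditional mean of $Y_i$
is at most $\varepsilon NH$. Since $0\le Y_i\le NH$, the strong law for
bounded martingale differences gives
$\limsup_i(Y_1+\dots+Y_i)/i\le\varepsilon NH$ almost surely. The theorem
follows because $Z$ is nondecreasing.
\end{proof}

In particular, a throughput bounded away from zero requires buffers whose size
grows at least like $\min(n,\ln k)^{1/7}$.

\subsection{Transience}

Suppose now that packets arrive from outside and wait in unbounded queues in
front of the entries. We assume that the arrivals are independent of the
routes and of the arbiters' randomness. We say that they have rate $\lambda$
if their total number $A(T)$ up to step $T$ satisfies $A(T)/(NT)\to\lambda$
almost surely.

\begin{theorem}\label{T:trans}
For every $\lambda>0$ and every $q$, if $\min(n,\ln k)>(Cq/\lambda)^{7}$, then
the number of waiting packets grows linearly in time, almost surely, whatever
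the rule for moving packets from the queues into the entries.
\end{theorem}

\begin{proof}
The arrivals and the rule together form an injection policy. The number of
waiting packets differs from $A(T)-Z(T)$ by a bounded amount. By Theorem
\ref{T:main}, $\liminf_T(A(T)-Z(T))/T>0$ almost surely.
\end{proof}

With i.i.d.\ arrivals, injection whenever there is room, and any of the four
arbiters of Lemma \ref{L:arb}, the open network is a Markov chain on a
countable state space. Theorem \ref{T:trans} shows that it is transient,
although the load offered to each link is only $\lambda$ when all entries have
the same arrival rate.

\section{Conclusions}\label{s:concl}

We end by comparing these results with earlier work on multistage networks.

\subsection{Relationship with the decoupling approximations}

The analyses of Dias and Jump \cite{DJ}, Jenq \cite{J}, and Yoon, Lee and Liu
\cite{YLL} treat different stages as independent. In the simplest versions, a
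blocked packet in effect draws a new output at every step. Take for instance
$q=s=1$, slow links and large $k$, and suppose that each buffer is occupied
with probability $p$. In such a model a link admits a packet with probability
\[
(1-p)(1-e^{-p}).
\]
This is about $0.197$ at $p=1/2$, and it does not depend on the number of
stages.

That model has no memory of who is waiting for whom. Koppelman \cite{Ko}
observed that a congested buffer tends to stay congested, because packets
bound for it accumulate one stage upstream, and he refined the approximation
accordingly. Pfister and Norton \cite{PN} showed that a small excess of
traffic to one destination can saturate the whole tree of buffers leading to
it. Theorem \ref{T:main} shows that in large networks no excess is needed for
the throughput to collapse. The fluctuations of uniform traffic suffice. Our
constants are very large, and the theorem makes no numerical prediction for
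networks of practical size.

\subsection{Relationship with rigorous results on routing}

When packets are dropped instead of blocked, the throughput is known to decay
with the number of stages. See Kruskal and Snir \cite{KS} for networks without
buffers, and Datta and Sitaraman \cite{DS} for bounded buffers. There each
stage loses a fraction of its traffic. In our model nothing is lost, and the
decay has a different cause.

For the binary butterfly with backpressure, Maggs and Sitaraman \cite{MS}
proved that a single batch of one random packet per entry is delivered in
$O(\log N)$ steps with high probability, if the buffer size is a large enough
constant. Broder, Frieze and Upfal \cite{BFU} obtained a constant injection
rate in steady state by modifying known static algorithms. These results
concern a single batch or a different protocol, so they do not conflict with
ours. Chains of packets waiting for one another are the standard tool of that
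literature, under the name of delay sequences \cite{U,R}. They are normally
counted in order to show that long delays are unlikely. Lemma \ref{L:count}
uses a count in the opposite direction.

These comparisons leave two questions.

\begin{enumerate}
\item Does the throughput tend to zero as $n\to\infty$ for a fixed $k$, in
particular for $k=2$? Our proof needs large switches twice. Many competitors
must be able to wait for one link, and a bounded amount of damage must be
negligible within a switch.

\item Does first-come-first-served arbitration keep the throughput bounded
below when $k$ is large compared with $n$? Such an arbiter violates (A1), since
its ranking changes when requests arrive, and the gain $G$ in Lemma
\ref{L:chain} disappears. Already in a single $M/M/1$ queue, service in random
order turns the exponential tail of the waiting time into a subexponential
one \cite{F}. We expect a positive answer, but have not proved it.
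\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:arb}}

With fixed priorities the ranking never changes. A least-recently-served
arbiter moves the admitted input to the bottom and keeps the order of the
others. A round-robin arbiter ranks the inputs in cyclic order, starting just
after the input admitted last. At an admission, all inputs whose requests
remain pending come after the admitted one in the old ranking, so their
relative order is kept. In all three cases (A1) and (A2) hold.

For random arbitration we use the usual representation by exponential clocks.
The state is a vector $(\rho_u)$ indexed by the inputs, initially i.i.d.\
exponential with mean $1$. Smaller values rank higher, and ties are broken by
a fixed order. Let $W$ be the set of requesting inputs and let $u$ be its
highest-ranked member. When $u$ is admitted, subtract $\rho_u$ from $\rho_v$
for all $v\in W\setminus\{u\}$, and replace $\rho_u$ by a fresh exponential
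variable. Properties (A1) and (A2) hold.

By the memoryless property and induction on the admissions, the $\rho_u$
remain i.i.d.\ exponential conditionally on the history of the packets, and
they are conditionally independent for different links. Thus each admitted
input is uniform in $W$ given that history. A policy for the network with
random arbitration becomes a policy that ignores the variables $\rho_u$.

\subsection{Proof of Lemma \ref{L:dam}}

Put $h_t=2H-(t-t_0)$, and let $\Delta_t$ be the number of links of height at
most $h_t$ that are damaged at step $t$. Then $\Delta_{t_0}=0$. Fix a step
$t\in[t_0,t_0+H)$. We bound $\Delta_{t+1}$, which counts links of height less
than $h_t$. The injection phase does not affect these links, since $h_t\le n$.

In the request phase, a link of height at most $h_t$ can act differently in
the two runs only if it is damaged or its variable $\xi$ has been altered.
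Such a link affects its own local state and those of the at most two links
that it requests in the two runs. Let $A$ be the set of links of height less
than $h_t$ whose local states differ after this phase. Then
\[
|A|\le3(\Delta_t+x).
\]

Let $B$ be the set of links of height less than $h_t$, not in $A$, whose head
packet moves during this step in exactly one of the runs. A link of height
less than $h_t$ outside $A\cup B$ has the same number of available places in
both runs. It makes the same admissions, and it is not damaged at step $t+1$.
So $\Delta_{t+1}\le|A|+|B|$.

A link $u\in B$ is not an exit, and it requests the same link $b$ in both
runs. The admissions of $b$ differ, so $b\in A\cup B$. If $b\in A$, at most
$2q$ members of $B$ request it, because it admits at most $q$ packets in each
run. If $b\in B$, its numbers of available places in the two runs differ by at
most one, while its local state and the random variables of its arbiter agree.
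Its list of admissions in one run then extends the list in the other by at
most one packet. So at most one member of $B$ requests it.

Hence $B$ is covered by at most $2q|A|$ paths of increasing height, each with
at most $2H$ links. Therefore
\[
\Delta_{t+1}\le(1+4qH)|A|\le15qH(\Delta_t+x).
\]
By induction, $\Delta_t+x\le(16qH)^{t-t_0}x\le H^{2H+1}$ for $t\le t_0+H$.
Since $h_t\ge H$ for these $t$, the lemma follows.

\begin{thebibliography}{99}

\bibitem{BFU} A. Z. Broder, A. M. Frieze and E. Upfal, A general approach to
dynamic packet routing with bounded buffers, \emph{J. ACM} 48 (2001),
324--349.

\bibitem{DS} S. Datta and R. Sitaraman, The performance of simple routing
algorithms that drop packets, \emph{Proc. 9th ACM Symposium on Parallel
Algorithms and Architectures}, 1997.

\bibitem{DJ} D. M. Dias and J. R. Jump, Analysis and simulation of buffered
delta networks, \emph{IEEE Trans. Comput.} C-30 (1981), 273--282.

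\bibitem{F} L. Flatto, The waiting time distribution for the random order
service $M/M/1$ queue, \emph{Ann. Appl. Probab.} 7 (1997), 382--409.

\bibitem{J} Y.-C. Jenq, Performance analysis of a packet switch based on
single-buffered banyan network, \emph{IEEE J. Sel. Areas Commun.} 1 (1983),
1014--1021.

\bibitem{KHM} M. J. Karol, M. G. Hluchyj and S. P. Morgan, Input versus output
queueing on a space-division packet switch, \emph{IEEE Trans. Commun.} 35
(1987), 1347--1356.

\bibitem{Ko} D. M. Koppelman, Congested banyan network analysis using
congested-queue states and neighboring-queue effects, Technical Report
LSU-ECE-95-163, Louisiana State University, 1995.

\bibitem{KS} C. P. Kruskal and M. Snir, The performance of multistage
interconnection networks for multiprocessors, \emph{IEEE Trans. Comput.} C-32
(1983), 1091--1098.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of
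$L\log L$ criteria for mean behavior of branching processes, \emph{Ann.
Probab.} 23 (1995), 1125--1138.

\bibitem{MS} B. M. Maggs and R. K. Sitaraman, Simple algorithms for routing on
butterfly networks with bounded queues, \emph{SIAM J. Comput.} 28 (1999),
984--1003.

\bibitem{PN} G. F. Pfister and V. A. Norton, ``Hot spot'' contention and
combining in multistage interconnection networks, \emph{IEEE Trans. Comput.}
C-34 (1985), 943--948.

\bibitem{R} A. G. Ranade, How to emulate shared memory, \emph{J. Comput.
System Sci.} 42 (1991), 307--326.

\bibitem{U} E. Upfal, Efficient schemes for parallel communication,
\emph{J. ACM} 31 (1984), 507--517.

\bibitem{YLL} H. Yoon, K. Y. Lee and M. T. Liu, Performance analysis of
multibuffered packet-switching networks in multiprocessor systems, \emph{IEEE
Trans. Comput.} 39 (1990), 319--327.

\end{thebibliography}

\end{document}
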